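\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\sQ{\mathcal{Q}}
\def\sM{\mathcal{M}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pMatrix}[4]{\begin{pmatrix}#1 & #2 \\ #3 & #4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A classical proof of the formulas for $\spt(n)$]{A classical proof of the exact and algebraic formulas for the smallest parts function}
\author{Claude}
\date{Autonomous unpublished manuscript}

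\begin{abstract}
Ahlgren and Andersen expressed Andrews' smallest parts function $\spt(n)$ as a conditionally convergent series of Rademacher type, and also in terms of singular moduli of level $6$. Their proof uses a mock modular form of weight $3/2$, a theta lift, and the spectral theory of Maass forms of weight $1/2$. We give a short proof which takes place entirely in weight $0$ and uses none of these tools. The algebraic formula follows from the residue theorem, applied to a quotient of classical modular polynomials. The exact formula, together with its convergence, follows by evaluating a single Poincar\'e series at CM points.
\end{abstract}

\maketitle

\section{Introduction}

The number $p(n)$ of partitions of $n$ is given by a convergent series, found by Rademacher \cite{Rad37} as a refinement of the asymptotic expansion of Hardy and Ramanujan \cite{HR}. For $n\geq 1$ it reads
\begin{equation}\label{eq:rademacher}
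	p(n)=\frac{2\pi}{(24n-1)^{3/4}}\sum_{c=1}^\infty\frac{A_c(n)}{c}\,I_{3/2}\left(\frac{\pi\sqrt{24n-1}}{6c}\right).
\end{equation}
Here $I_\nu$ is the modified Bessel function and, with $e(x):=e^{2\pi ix}$ and $s(d,c)$ the Dedekind sum,
\[
	A_c(n):=\sum_{\substack{d\bmod c\\(d,c)=1}}e^{\pi is(d,c)}e\left(-\frac{dn}{c}\right).
\]

Andrews \cite{Andrews} defined $\spt(n)$ to be the total number of occurrences of the smallest part among all partitions of $n$. Writing $(q)_\infty:=\prod_{k\geq1}(1-q^k)$, he showed \cite[Theorem 4]{Andrews} that
\begin{equation}\label{eq:andrews}
	(q)_\infty\sum_{n\geq1}\spt(n)q^n=\sum_{k\geq1}\frac{kq^k}{1-q^k}+\sum_{k\geq1}\frac{(-1)^kq^{k(3k+1)/2}(1+q^k)}{(1-q^k)^2}.
\end{equation}
The purpose of this paper is to give a simple proof of the following counterpart of \eqref{eq:rademacher}, which is due to Ahlgren and Andersen \cite[Theorem 1]{AA}.

\begin{theorem}\label{thm:exact}
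Let $n$ be a positive integer. Then
\begin{equation}\label{eq:exact}
	\spt(n)=\frac\pi6(24n-1)^{1/4}\sum_{c=1}^\infty\frac{A_c(n)}{c}\left(I_{1/2}-I_{3/2}\right)\left(\frac{\pi\sqrt{24n-1}}{6c}\right),
\end{equation}
where the series converges when summed in order of increasing $c$.
\end{theorem}

Along the way we recover their algebraic formula. Let $\Gamma:=\Gamma_0(6)/\{\pm1\}$, let $q:=e(\tau)$ for $\tau$ in the upper half-plane $\H$, and let
\begin{equation}\label{eq:def-f}
	f(\tau):=\frac{E_4(\tau)-4E_4(2\tau)-9E_4(3\tau)+36E_4(6\tau)}{24\,(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau))^2}=q^{-1}+12+O(q),
\end{equation}
where $E_4$ is the normalized Eisenstein series of weight $4$ and $\eta$ is Dedekind's function. We write $[A,B,C]$ for the integral quadratic form $AX^2+BXY+CY^2$, and we set
\[
	\sQ_{1-24n}:=\left\{[A,B,C]:\ B^2-4AC=1-24n,\ A>0,\ 6\mid A\right\}.
\]
The forms with $B\equiv1\pmod{12}$ make up a subset $\sQ^{(1)}_{1-24n}$, and $\tau_Q\in\H$ denotes the root of $Q(\tau,1)$.

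\begin{theorem}\label{thm:trace}
Let $n$ be a positive integer. Then
\[
	12\spt(n)+(24n-1)p(n)=\sum_{Q\in\Gamma\backslash\sQ^{(1)}_{1-24n}}f(\tau_Q).
\]
\end{theorem}

Bruinier and Ono \cite{BO} showed that $(24n-1)p(n)$ is the sum of an explicit non-holomorphic modular function $P$ over the same points. Subtracting their formula gives the statement in the form of \cite[Theorem 2]{AA}. Their result is not needed for either theorem above.

The argument of \cite{AA} has three stages. Theorem~\ref{thm:trace} is obtained by matching the harmonic Maass form of Bringmann \cite{Bringmann} with a theta lift of Bruinier and Funke \cite{BF}. Next, $f$ is identified with the analytic continuation of a Poincar\'e series, which gives \eqref{eq:exact} with a limit in front of the sum. Finally, the limit is moved inside by means of the estimate
\begin{equation}\label{eq:spectral}
	\sum_{c\leq x}\frac{A_c(n)}{c}\ll_{n,\epsilon}x^{\frac16+\epsilon},
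\end{equation}
which rests on the spectral method of Goldfeld and Sarnak \cite{GS} and on information about small eigenvalues in weight $1/2$. Since then, Gonz\'alez \cite{Gonzalez} has made \eqref{eq:spectral} explicit, and Singh \cite{Singh} has given a detailed account of the first stage. Wang \cite[\S4]{Wang} found a second proof of Theorem~\ref{thm:exact}. It replaces the theta lift by the analytic continuation of a Poincar\'e series of weight $3/2$, but it still requires Bringmann's theorem and the spectral estimates of \cite{AA}.

Our proof uses no harmonic Maass forms, theta lifts, analytic continuation or spectral theory. Besides basic facts about $j$ and $\Gamma_0(6)$, it needs only \eqref{eq:rademacher}, \eqref{eq:andrews}, Selberg's formula for $A_c(n)$, and Weil's bound for the ordinary Kloosterman sum, all of which also appear in \cite{AA}. The estimate \eqref{eq:spectral} is neither used nor reproved.

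There are two steps. In Section~\ref{sec:algebraic} we form a quotient $\psi_N$ of four modular polynomials and sum the residues of $f\,d\psi_N/\psi_N$. The result is a recurrence for the right side of Theorem~\ref{thm:trace}, and \eqref{eq:andrews} says that the left side satisfies the same recurrence.

\begin{example}
The first of these quotients is
\[
	\psi_1(\tau)=\left(\frac{j(6\tau)-j(\tau)}{j(3\tau)-j(2\tau)}\right)^2=q^{-6}\left(1+2q+O(q^2)\right).
\]
Its zeros and poles in $\H$ are the points $\tau_Q$ with $Q\in\sQ_{-23}$, and they contribute $8$ times the trace of $f$ to the sum of residues on $X_0(6)$. Each of the four cusps contributes $-6\cdot12+2=-70$. The trace is therefore $35=12\spt(1)+23\,p(1)$.
\end{example}

In Section~\ref{sec:poincare} we show that the Poincar\'e series for $f$ converges as it stands, provided that its terms are ordered by the height $\im\gamma\tau$. At CM points this is precisely the ordering by $c$ in \eqref{eq:exact}. Hence the convergence and the value of \eqref{eq:exact} are obtained at the same time, in Section~\ref{sec:exact}.

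Both steps adapt known ideas. The use of modular polynomials to get recurrences for traces of singular moduli is due to Zagier \cite{Zagier}, following Kronecker; see Cho \cite{Cho} for higher levels. An equivalent form of our recurrence for $\spt(n)$ appears in \cite{AAEuler}. Conditionally convergent Poincar\'e series of weight $0$ go back to Rademacher \cite{Rad39} (see also \cite{DF}), and our summand is a special case of that of Niebur \cite{Niebur}. Duke \cite{Duke} summed Niebur's series over CM points to obtain the exact formula of \cite{BJO} for traces of $j$; this was carried to higher levels in \cite{CJKK}, and the unfolding in Section~\ref{sec:exact} is the same as in \cite[\S5]{AA}. The principle that incomplete Kloosterman sums control roots of quadratic congruences is Hooley's \cite{Hooley}. What we add is the quotient $\psi_N$, which links the traces directly to \eqref{eq:andrews}, and the observation that ordering by height removes the need for \eqref{eq:spectral}.

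\section{Preliminaries}

Throughout, $\tau=x+iy$, $\chi:=\left(\frac{12}{\cdot}\right)$, and $\mu$ is the M\"obius function.

\subsection{Atkin--Lehner involutions and quadratic forms}
Let $\Gamma^*$ be the extension of $\Gamma$ by the Atkin--Lehner involutions \cite{AL}. Its elements are represented, uniquely up to sign, by the matrices
\begin{equation}\label{eq:gamma}
	\gamma=\pMatrix{ha}{b}{hc}{hd},\qquad a,b,c,d\in\Z,\quad h\in\{1,2,3,6\},\quad 6\mid hc,\quad had-bc=1.
\end{equation}
The map $\gamma\mapsto h$ identifies $\Gamma^*/\Gamma$ with the divisors of $6$ under the operation $h*m:=hm/(h,m)^2$, so $\mu(\gamma):=\mu(h)$ is a character of $\Gamma^*$. Recall that $\Gamma$ acts freely on $\H$, and that $\Gamma^*/\Gamma$ permutes the four cusps of $X_0(6)$ transitively. We write $\Gamma_\infty$ for the group of integer translations.

For $m\mid 6$ and $\nu:=(h,m)$ we have
\begin{equation}\label{eq:permute}
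	\pMatrix m001\gamma=\nu\pMatrix{\nu a}{mb/\nu}{\nu c/m}{hd/\nu}\pMatrix{h*m}001,
\end{equation}
and the middle matrix on the right lies in $\SL_2(\Z)$. It follows that the numerator $\sum_{m\mid6}\mu(m)m^2E_4(m\tau)$ of \eqref{eq:def-f} transforms under $\Gamma^*$ with weight $4$ and character $\mu$. The eta product in the denominator is the newform $q-2q^2-3q^3+\cdots$ of weight $4$ and level $6$. Its Atkin--Lehner eigenvalues are $+1$ by \cite[Theorem 3]{AL}, and it has no zeros in $\H$. Thus $f$ is holomorphic on $\H$ and
\begin{equation}\label{eq:f-sign}
	f(\gamma\tau)=\mu(\gamma)f(\tau)\qquad\text{for }\gamma\in\Gamma^*.
\end{equation}

For $Q=[A,B,C]\in\sQ_{1-24n}$ we have $(B,6)=1$, and we put $\chi(Q):=\chi(B)$. The group $\Gamma^*$ acts on $\sQ_{1-24n}$, with $\tau_{\gamma Q}=\gamma\tau_Q$, by the rule
\[
	\gamma^{-1}Q=\left[Aha^2+Bhac+Chc^2,\ \ 2Aab+B(had+bc)+2Chcd,\ \ \tfrac Ahb^2+Bbd+Chd^2\right].
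\]
This multiplies $B\bmod 12$ by $had+bc=2had-1=2bc+1$, which is congruent to $1,7,5,11$ for $h=1,2,3,6$ respectively. Therefore $\chi(\gamma Q)=\mu(\gamma)\chi(Q)$, the action is free, and each $\Gamma^*$-orbit consists of four $\Gamma$-orbits, exactly one of which lies in $\sQ_{1-24n}^{(1)}$. By \eqref{eq:f-sign}, the right side of Theorem~\ref{thm:trace} equals
\begin{equation}\label{eq:def-T}
	T(n):=\sum_{Q\in\Gamma^*\backslash\sQ_{1-24n}}\chi(Q)f(\tau_Q)=\frac14\sum_{Q\in\Gamma\backslash\sQ_{1-24n}}\chi(Q)f(\tau_Q).
\end{equation}

\subsection{Exponential sums}
Selberg's formula (see Whiteman \cite{Whiteman}) states that
\[
	A_c(n)=\sqrt{\frac c3}\sum_{\substack{\ell\bmod 2c\\(3\ell^2+\ell)/2\equiv-n\,(c)}}(-1)^\ell\cos\left(\frac{(6\ell+1)\pi}{6c}\right).
\]
With $B=\pm(6\ell+1)$ it becomes
\begin{equation}\label{eq:selberg}
	\sum_{\substack{B\bmod 12c\\B^2\equiv1-24n\,(24c)}}\chi(B)\,e\left(\frac B{12c}\right)=2\sqrt{\frac3c}\,A_c(n).
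\end{equation}

Let $\bar d$ denote the inverse of $d$ modulo $c$, and let $\sigma_0(c)$ be the number of divisors of $c$. For $(k,c)=1$ and any integer $\ell$, Weil's bound \cite[Corollary 11.12]{IK} is
\[
	|K(k,\ell;c)|\leq\sigma_0(c)\sqrt c,\qquad\text{where}\quad K(k,\ell;c):=\sum_{\substack{d\bmod c\\(d,c)=1}}e\left(\frac{k\bar d+\ell d}{c}\right).
\]
We need only the following standard consequence. Any exponent less than $1$ would serve in place of $2/3$.

\begin{lemma}\label{lem:incomplete}
If $(k,c)=1$ and $J$ is an interval of finite length $|J|$, then
\[
	\sum_{\substack{d\in J\\(d,c)=1}}e\left(\frac{k\bar d}c\right)=\frac{\mu(c)}c|J|+O\left(c^{2/3}\right),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
A block of $c$ consecutive integers contributes the Ramanujan sum $\mu(c)$, so we may assume that $|J|<c$. The sum is then
\[
	\frac1c\sum_{\ell\bmod c}K(k,\ell;c)\sum_{d\in J}e\left(-\frac{\ell d}c\right)\ll\sigma_0(c)\sqrt c\,\Bigg(1+\sum_{1\leq\ell\leq c/2}\frac1\ell\Bigg)\ll c^{2/3}.\qedhere
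\]
\end{proof}

\subsection{Modular polynomials}
For $N\geq1$ let $\sM_N$ be the set of integral $2\times2$ matrices of determinant $N$, taken up to sign. For $z,\tau\in\H$ define
\[
	\Phi_N(z,\tau):=\prod_{M\in\PSL_2(\Z)\backslash\sM_N}\big(j(z)-j(M\tau)\big)=\prod_{\substack{ad=N\\a,d>0}}\ \prod_{b\bmod d}\left(j(z)-j\left(\frac{a\tau+b}d\right)\right).
\]
This function is invariant under $\SL_2(\Z)$ in each variable separately. By a \emph{unit} we mean a holomorphic function without zeros.

\begin{lemma}\label{lem:Phi}
\textup{(i)} Near any point $(z_0,\tau_0)$, the function $\Phi_N(z,\tau)$ is a unit times the product of $z-M\tau$ over those $M\in\sM_N$ with $M\tau_0=z_0$.

\textup{(ii)} When $\im z$ and $\im\tau$ are large we have
\[
	\Phi_N(z,\tau)=\big(1+O(|e(z+\tau/N)|)\big)\prod_{\substack{ad=N\\a,d>0}}\big(e(-dz)-e(-a\tau)\big).
\]
\end{lemma}

\begin{proof}
For (i) it suffices to treat a single factor $j(z)-j(w)$, that is, the case $N=1$. The claim is clear if $j(z_0)\neq j(w_0)$, and otherwise we may assume that $w_0=z_0$. If the stabilizer of $z_0$ in $\PSL_2(\Z)$ has order $k$, then $j-j(z_0)=t^k$ for a local coordinate $t$, and the stabilizer multiplies $t$ by the $k$th roots of unity. Hence $j(z)-j(w)=\prod_{Mz_0=z_0}(t(z)-t(Mw))$, and each factor here is a unit times $z-Mw$.

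For (ii), the expansion $j=q^{-1}+744+\cdots$ gives
\[
	j(z)-j(w)=\big(e(-z)-e(-w)\big)\big(1+O(|e(z+w)|)\big).
\]
Put $w=(a\tau+b)/d$ and use $\prod_{b\bmod d}(e(-z)-e(-w))=e(-dz)-e(-a\tau)$.
\end{proof}

\section{Proof of the algebraic formula}\label{sec:algebraic}

Let $S(n):=12\spt(n)+(24n-1)p(n)$ for $n\geq1$, and put $S(0)=T(0):=-1$. We will show that $S$ and $T$ have the same generating function. Both will be expressed in terms of
\[
	\lambda(N):=\frac12\sum_{\substack{\alpha\delta=6N\\\alpha,\delta>0}}\chi(\delta^2-\alpha^2)\max(\alpha,\delta).
\]
Write $\mathbf 1_{m\mid\alpha}$ for the indicator of $m\mid\alpha$, and let $\epsilon_p(\alpha,\delta):=\mathbf 1_{p\mid\alpha}-\mathbf 1_{p\mid\delta}$. Then $\delta^2-\alpha^2$ is congruent to $\epsilon_2(\alpha,\delta)$ modulo $4$ and to $\epsilon_3(\alpha,\delta)$ modulo $3$. Since $\chi=\left(\frac{-4}\cdot\right)\left(\frac{-3}\cdot\right)$, we obtain
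\begin{equation}\label{eq:key}
	\chi(\delta^2-\alpha^2)=\epsilon_2(\alpha,\delta)\,\epsilon_3(\alpha,\delta)=\sum_{m\mid6}\mu(m)\,\mathbf 1_{m\mid\alpha}\,\mathbf 1_{\frac6m\mid\delta}
\end{equation}
for all integers $\alpha$ and $\delta$.

\begin{lemma}\label{lem:S}
We have $(q)_\infty\sum_{n\geq0}S(n)q^n=-1+12\sum_{N\geq1}\lambda(N)q^N$.
\end{lemma}

\begin{proof}
Let $\sigma(N)$ be the sum of the divisors of $N$. Logarithmic differentiation gives $(q)_\infty\sum np(n)q^n=\sum\sigma(N)q^N$. By \eqref{eq:andrews}, the left side therefore has constant term $-1$, and its $N$th coefficient is $12(3\sigma(N)+L(N))$, where
\[
	\sum_{N\geq1}L(N)q^N:=\sum_{k\geq1}\sum_{i\geq0}(-1)^k(2i+1)q^{k(3k+2i+1)/2}.
\]
Here $\ell=3k+2i+1$ runs over the integers greater than $3k$ whose parity is opposite to that of $k$. Thus
\[
	L(N)=\sum_{k\ell=2N}\epsilon_2(k,\ell)\max(0,\ell-3k).
\]
Also $\sum_{k\ell=2N}\epsilon_2(k,\ell)k=2\sigma(N)-\sigma(N)=\sigma(N)$, so that
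\[
	3\sigma(N)+L(N)=\sum_{k\ell=2N}\epsilon_2(k,\ell)\max(3k,\ell)=\sum_{\alpha\delta=6N}\epsilon_2(\alpha,\delta)\,\mathbf 1_{3\mid\alpha}\max(\alpha,\delta).
\]
Averaging the last sum with its image under $\alpha\leftrightarrow\delta$ gives $\lambda(N)$, by \eqref{eq:key}.
\end{proof}

We turn to $T(n)$. Fix $N\geq1$ and consider the meromorphic function
\[
	\Psi_N(z,\tau):=\prod_{m\mid6}\Phi_N(6z/m,m\tau)^{\mu(m)}=\frac{\Phi_N(6z,\tau)\,\Phi_N(z,6\tau)}{\Phi_N(3z,2\tau)\,\Phi_N(2z,3\tau)}.
\]
(We keep two variables because each of the four factors vanishes on the diagonal when $6N$ is a square.) Put $\kappa(N):=\chi(r)$ if $24N+1=r^2$ for an integer $r$, and $\kappa(N):=0$ otherwise.

\begin{proposition}\label{prop:psi}
The restriction $\psi_N(\tau):=\Psi_N(\tau,\tau)$ is a nonzero meromorphic function on $\H$ with the following properties.
\begin{enumerate}
\item[(i)] At each $\tau_0\in\H$ we have
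\[
	\ord_{\tau_0}\psi_N=2\sum_{0<r<\sqrt{24N}}\chi(r)\sum_{\substack{Q\in\sQ_{r^2-24N}\\\tau_Q=\tau_0}}\chi(Q),
\]
where $r$ runs over integers prime to $6$.
\item[(ii)] We have $\psi_N(\gamma\tau)=\psi_N(\tau)^{\mu(\gamma)}$ for $\gamma\in\Gamma^*$.
\item[(iii)] At $\infty$ we have $\psi_N(\tau)=\pm q^{-2\lambda(N)}\left(1-2\kappa(N)q+O(q^2)\right)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $M_0=\smat abcd\in\sM_N$ and $m\mid 6$ we have
\[
	\frac{6z}m-M_0(m\tau)=\frac6m(z-M\tau),\qquad\text{where}\quad M=\pMatrix{ma}{b}{6c}{6d/m}.
\]
As $M_0$ varies, $M$ runs over the matrices $\smat\alpha\beta{6c}\delta\in\sM_{6N}$ with $m\mid\alpha$ and $\frac6m\mid\delta$. By Lemma~\ref{lem:Phi}(i) and \eqref{eq:key}, near $(\tau_0,\tau_0)$ we therefore have
\begin{equation}\label{eq:local}
	\Psi_N(z,\tau)=\text{unit}\times\prod_{\substack{M=\smat\alpha\beta{6c}\delta\in\sM_{6N}\\M\tau_0=\tau_0}}(z-M\tau)^{\chi(\delta^2-\alpha^2)}.
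\end{equation}
A scalar matrix has exponent $\chi(0)=0$. Any other matrix which fixes $\tau_0$ has $c\neq0$, and we choose its sign so that $c>0$. Then
\[
	\tau-M\tau=\frac{Q(\tau,1)}{6c\tau+\delta},\qquad Q:=[6c,\ \delta-\alpha,\ -\beta],
\]
has a simple zero at $\tau_0=\tau_Q$. In particular, \eqref{eq:local} restricts to a nonzero meromorphic function on the diagonal.

With $r:=\alpha+\delta$, the form $Q$ has discriminant $r^2-24N$. The map $M\mapsto(r,Q)$ is a bijection onto the pairs consisting of an integer $r$ and a form $[A,B,C]$ with this discriminant, with root $\tau_0$, and with $6\mid A>0$; the inverse is given by $\alpha=(r-B)/2$ and $\delta=(r+B)/2$. The exponent of $M$ in \eqref{eq:local} is $\chi(r)\chi(B)$. Combining $r$ with $-r$ gives (i).

By \eqref{eq:permute}, replacing $(z,\tau)$ by $(\gamma z,\gamma\tau)$ turns the factor of $\Psi_N$ indexed by $m$ into the one indexed by $h*m$, because $h*\frac6m=\frac6{h*m}$. Since $\mu(h*m)=\mu(h)\mu(m)$, this gives (ii).

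Finally, Lemma~\ref{lem:Phi}(ii) and \eqref{eq:key}, with $\alpha=ma$ and $\delta=6d/m$, show that
\[
	\Psi_N(z,\tau)=\big(1+O(|e(z+\tau/N)|)\big)\prod_{\substack{\alpha\delta=6N\\\alpha,\delta>0}}\big(e(-\delta z)-e(-\alpha\tau)\big)^{\chi(\delta^2-\alpha^2)}.
\]
A factor with $\alpha=\delta$ again has exponent $0$. Letting $z\to\tau$ and pairing $(\alpha,\delta)$ with $(\delta,\alpha)$, we find that
\[
	\psi_N(\tau)=\pm\big(1+o(q)\big)\prod_{\substack{\alpha\delta=6N\\0<\alpha<\delta}}\Big(q^{-\delta}\big(1-q^{\delta-\alpha}\big)\Big)^{2\chi(\delta^2-\alpha^2)}.
\]
As $\psi_N$ has period $1$, the factor $1+o(q)$ is holomorphic in $q$, so it is $1+O(q^2)$. A pair with $\delta-\alpha=1$ occurs exactly when $24N+1$ is a square, and then $\delta^2-\alpha^2=\sqrt{24N+1}$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
By \eqref{eq:f-sign} and Proposition~\ref{prop:psi}(ii), the differential $f\,d\psi_N/\psi_N$ is invariant under $\Gamma^*$. By \eqref{eq:def-f} and part (iii), it is meromorphic at $\infty$ with residue $-24\lambda(N)-2\kappa(N)$. By invariance, the same holds at all four cusps of $X_0(6)$. At a point $\tau_0$ of $\Gamma\backslash\H$ its residue is $f(\tau_0)\ord_{\tau_0}\psi_N$. The residues sum to zero, so part (i) and \eqref{eq:def-T} give
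\[
	8\sum_{0<r<\sqrt{24N}}\chi(r)\,T\left(N-\frac{r^2-1}{24}\right)=4\big(24\lambda(N)+2\kappa(N)\big).
\]
Since $T(0)=-1$, this can be written as
\[
	\sum_{0<r\leq\sqrt{24N+1}}\chi(r)\,T\left(N-\frac{r^2-1}{24}\right)=12\lambda(N).
\]
Euler's pentagonal number theorem states that $(q)_\infty=\sum_{r\geq1}\chi(r)q^{(r^2-1)/24}$. Hence
\[
	(q)_\infty\sum_{n\geq0}T(n)q^n=-1+12\sum_{N\geq1}\lambda(N)q^N,
\]
and comparison with Lemma~\ref{lem:S} shows that $T(n)=S(n)$ for all $n$.
\end{proof}

\section{A Poincar\'e series for $f(\tau)$}\label{sec:poincare}

Define the harmonic function
\[
	\phi(\tau):=e(-\tau)-e(-\bar\tau)=2\sinh(2\pi y)\,e(-x).
\]

\begin{proposition}\label{prop:poincare}
For every $\tau\in\H$ we have
\begin{equation}\label{eq:poincare}
	f(\tau)=\lim_{Y\to0^+}\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma^*\\\im\gamma\tau\geq Y}}\mu(\gamma)\,\phi(\gamma\tau).
\end{equation}
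\end{proposition}

\begin{proof}
In \eqref{eq:gamma} we necessarily have $h=6/(6,c)$. The nontrivial cosets in $\Gamma_\infty\backslash\Gamma^*$ therefore correspond to the coprime pairs $(c,d)$ with $c>0$, and we have $a\equiv\bar h\bar d\pmod c$. Moreover
\[
	\gamma\tau=\frac ac+w(d),\qquad\text{where}\quad w(u):=\frac{-1}{hc(c\tau+u)}\quad(u\in\R).
\]
Thus $\phi(\gamma\tau)=e(-\bar h\bar d/c)\,g(d)$, where $g(u):=\phi(w(u))$.

Fix $y_0>0$ and suppose that $y\geq y_0$; implied constants will depend only on $y_0$. We have $|w(u)|\leq1/y_0$. On the disc of this radius $\phi$ has bounded gradient, and it vanishes on the real axis. Hence
\[
	|g(u)|\ll\im w(u)\leq\frac y{|c\tau+u|^2},\qquad|g'(u)|\ll|w'(u)|\leq\frac1{c\,|c\tau+u|^2}.
\]
Since $\int_\R|c\tau+u|^{-2}\,du=\pi/(cy)$, it follows that
\[
	\int_\R|g|\ll\frac1c,\qquad\sup_\R|g|\leq\int_\R|g'|\ll\frac1{c^2}.
\]
For any interval $J\subseteq\R$, partial summation and Lemma~\ref{lem:incomplete} now give
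\begin{equation}\label{eq:row}
	\sum_{\substack{d\in J\\(d,c)=1}}\phi(\gamma\tau)\ll\frac1c\int_\R|g|+c^{2/3}\left(\sup_\R|g|+\int_\R|g'|\right)\ll c^{-4/3}.
\end{equation}
For fixed $c$ the sum over $d$ converges absolutely and locally uniformly in $\tau$, so $J$ may be unbounded.

We have $\im\gamma\tau=y/(h|c\tau+d|^2)$. For each $c$, the condition $\im\gamma\tau\geq Y$ thus restricts $d$ to an interval, and this interval increases to $\R$ as $Y\to0$. By \eqref{eq:row} and dominated convergence, the limit in \eqref{eq:poincare} exists and equals
\begin{equation}\label{eq:R}
	R(\tau):=\phi(\tau)+\sum_{c\geq1}\mu\left(\frac6{(6,c)}\right)\sum_{\substack{d\in\Z\\(d,c)=1}}\phi(\gamma\tau).
\end{equation}
By \eqref{eq:row}, the sum over $c$ in \eqref{eq:R} converges uniformly and is bounded for $y\geq y_0$. Therefore $R$ is harmonic, and $R-q^{-1}$ is bounded as $y\to\infty$. On the other hand, each truncated sum in \eqref{eq:poincare} transforms under $\Gamma^*$ with the character $\mu$, so the same is true of $R$.

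It follows that $R-f$ is a harmonic function on $\Gamma\backslash\H$ which transforms by $\mu$. It is bounded near $\infty$, and hence near every cusp. It therefore extends to a harmonic function on the compact surface $X_0(6)$, and so is constant. The constant is $0$ because $\mu$ is nontrivial.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Let $D:=24n-1$. We insert \eqref{eq:poincare} into the first sum in \eqref{eq:def-T}, which is finite. Since $\Gamma^*$ acts freely on $\sQ_{-D}$ and $\chi(\gamma Q)=\mu(\gamma)\chi(Q)$, we obtain
\[
	T(n)=\lim_{Y\to0^+}\sum_{\substack{Q\in\Gamma_\infty\backslash\sQ_{-D}\\\im\tau_Q\geq Y}}\chi(Q)\,\phi(\tau_Q).
\]
The classes in $\Gamma_\infty\backslash\sQ_{-D}$ are represented by the forms $[6c,B,*]$, where $c\geq1$ and $B$ runs over the residues modulo $12c$ with $B^2\equiv-D\pmod{24c}$. For such a form we have
\[
	\tau_Q=\frac{-B+i\sqrt D}{12c},\qquad\phi(\tau_Q)=2\sinh\left(\frac{\pi\sqrt D}{6c}\right)e\left(\frac B{12c}\right).
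\]
The condition $\im\tau_Q\geq Y$ says exactly that $c\leq X$, where $X:=\sqrt D/(12Y)$. Using \eqref{eq:selberg} and $I_{1/2}(t)=\sqrt{2/(\pi t)}\,\sinh t$, we conclude that
\[
	T(n)=\lim_{X\to\infty}\sum_{c\leq X}4\sqrt{\frac3c}\,A_c(n)\sinh\left(\frac{\pi\sqrt D}{6c}\right)
	=2\pi D^{1/4}\lim_{X\to\infty}\sum_{c\leq X}\frac{A_c(n)}c\,I_{1/2}\left(\frac{\pi\sqrt D}{6c}\right).
\]
In particular, the series on the right converges. By \eqref{eq:rademacher} we also have
\[
	D\,p(n)=2\pi D^{1/4}\sum_{c=1}^\infty\frac{A_c(n)}c\,I_{3/2}\left(\frac{\pi\sqrt D}{6c}\right).
\]
Theorem~\ref{thm:trace} states that $12\spt(n)=T(n)-D\,p(n)$, and \eqref{eq:exact} follows.\qed

\end{document}
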